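\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\fC}{\mathfrak C}
\newcommand{\Fn}{\mathbf F_n}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
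\newcommand{\ep}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Exact factorization of tent spaces]
{Weighted tent spaces with Whitney averages: exact factorization and optimal constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B35, 46E30}
\keywords{Tent spaces, strong factorization, Carleson measures, best constants, high dimensions}

\begin{document}

\begin{abstract}
We sharpen the factorization theorem for tent spaces of Cohn-Verbitsky and Huang in two ways.
First, we replace the conical functional by a balanced one, which defines the same spaces on $\bR^n$.
Multiplication and factorization then hold with constant one, for all exponents and weights,
and with no doubling or maximal function hypothesis on the underlying space.
We also find the exact cost of returning to the conical functional.
Second, for the classical conical quasi-norms on $\bR^n$, we prove that the best factorization
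constant is $e^{\Lambda n+o(n)}$, with $\Lambda$ explicit for all $0<p_i<\infty$ and $0<q_i\le\infty$.
\end{abstract}

\maketitle

\section*{0. Basic notations and article structure}

Let $(X,\mu)$ and $(Y,\nu)$ be $\sigma$-finite measure spaces and let $R\subset X\times Y$ be measurable.
The \emph{bases}, \emph{cones} and \emph{tents} are
$$B_y=\{x\mid(x,y)\in R\},\quad \Gamma(x)=\{y\mid(x,y)\in R\},\quad
\wh E=\{y\mid\mu(B_y\setminus E)=0\}.$$
We speak of a \emph{tent system} if $0<\mu(B_y)<\infty$ for all $y$,
and $Y=\bigcup_j\wh{X_j}$ for some increasing sets $X_j$ of finite measure.
A metric measure space whose balls have finite positive measure is an example, with
$Y=X\times(0,\infty)$, $d\nu=d\mu\,dt/t$ and $B_{(y,t)}=B(y,t)$.
So is any countable family of sets of finite positive measure.

For $g\ge0$ on $X$, let $\av g_B$ be its mean on $B$. We define on $Y$
$$[g]_\rho(y)=\av{g^\rho}_{B_y}^{1/\rho},\qquad g_\flat(y)=[g]_{-\infty}(y)=\essinf_{B_y}g,$$
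where $[g]_0$ is the geometric mean.
Relations between functions hold almost everywhere, and $0\cdot\infty=0/0=0$.
The letter $C$ denotes constants which may depend on exponents, but never on the dimension.

The sections have the following contents.
\begin{itemize}
\item Section \ref{s:def} defines the conical scale $T^{p,r}_{q,\beta}$
and the balanced scale $\bT^{p,r}_{q,\beta}$.
\item Sections \ref{s:fac} and \ref{s:core}. The balanced scale factorizes with constant one
on every tent system (Theorem \ref{t:main}). This rests on an endpoint theorem, whose proof comes last.
\item Section \ref{s:coin} compares the two scales with best constants (Theorem \ref{t:coin}),
and characterizes the systems on which the conical scale factorizes.
\item Sections \ref{s:dim} and \ref{s:maj}. We determine the exponential growth of the
best conical factorization constant on $\bR^n$ (Theorem \ref{t:dim}).
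Earlier work is discussed at the end of Section \ref{s:dim}.
\end{itemize}

\section{Definitions of the tent spaces}\label{s:def}

\begin{defn}
For $h\ge0$ on $Y$, let
$$\cA h(x)=\int_{\Gamma(x)}h(y)\frac{d\nu(y)}{\mu(B_y)},\qquad \cN h(x)=\esssup_{\Gamma(x)}h.$$
Put $\cA_qf=(\cA|f|^q)^{1/q}$ and $\cA_\infty f=\cN|f|$. For $0<p<\infty$ and $0<q\le\infty$, set
$$\|f\|_{T^p_q}=\|\cA_qf\|_p,\qquad
\|f\|_{T^\infty_q}=\sup_{0<\mu(E)<\infty}\mu(E)^{-1/q}\|f\|_{L^q(\wh E)}.$$
We write $\fC_q$ for the set of $c\ge0$ with $\|c\|_{T^\infty_q}\le1$.
\end{defn}

\begin{defn}\label{d:S}
For integrable $h\ge0$ and $\alpha>0$, let $E_\alpha$ maximize
$$J_\alpha(E)=\int_{\wh E}h\,d\nu-\alpha\mu(E)$$
among sets of finite measure. The \emph{balanced functional} is
$$\cS h(x)=\sup\{\alpha\in\mathbb Q_+\mid x\in E_\alpha\},\qquad\sup\emptyset=0.$$
For general $h\ge0$, let $\cS h=\lim\cS h_j$, with integrable $0\le h_j\uparrow h$.
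Put $\cS_qf=(\cS|f|^q)^{1/q}$, $\cS_\infty f=\cN|f|$ and
$$\|f\|_{\bT^p_q}=\|\cS_qf\|_p,\qquad0<p,q\le\infty.$$
\end{defn}

Section \ref{s:core} shows that the maximizers exist and that $\cS h$ does not depend on the choices.

\begin{defn}
Suppose that $Y$ is partitioned into countably many \emph{Whitney cells} of finite positive measure,
on each of which $B_y$ is constant. For $0<r\le\infty$, let $\cW_rf(y)$ be the $L^r$ mean of $|f|$
on the cell of $y$. If no partition is given, let $\cW_rf=|f|$.
Given a measurable height $t:Y\to(0,\infty)$ and $\beta\in\bR$, set
$$\|f\|_{T^{p,r}_{q,\beta}}=\|\cW_r(t^{-\beta}f)\|_{T^p_q},\qquad
\|f\|_{\bT^{p,r}_{q,\beta}}=\|\cW_r(t^{-\beta}f)\|_{\bT^p_q}.$$
\end{defn}

\begin{rem}\label{r:huang}
In $\bR^{n+1}_+$, take the cells $Q\times(\ell(Q)/2,\ell(Q)]$, with $Q$ a dyadic cube and with base $Q$.
Then $T^{p,r}_{q,\beta}$ is the space of Huang \cite{Hu}, with an equivalent quasi-norm.
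This is the dyadic characterization of that scale; see \cite{Ha}.
\end{rem}

We shall use three elementary facts. By Fubini's theorem, $\cN h\le g$ if and only if $h\le g_\flat$.
Since $\{g_\flat\ge\alpha\}$ is the tent over $\{g\ge\alpha\}$, we have Carleson's inequality
\begin{equation}\label{e:car}
\int c\,g_\flat\,d\nu\le\int g\,d\mu,\qquad c\in\fC_1.
\end{equation}
Finally, let $0<s<\infty$ and $\rho=1-1/s\ne0$. Fubini's theorem and H\"older's inequality give
\begin{equation}\label{e:hol}
\int h[g]_\rho^\rho\,d\nu=\int g^\rho\cA h\,d\mu\quad
\begin{cases}\le\|\cA h\|_s\|g\|_1^\rho,&\rho>0,\\ \ge\|\cA h\|_s\|g\|_1^\rho,&\rho<0,\end{cases}
\end{equation}
with equality for $g=(\cA h)^s$.

\section{Multiplication and factorization}\label{s:fac}

The endpoint theorem says that $\cS_qf$ gives an optimal factorization of $f$ for all $p$ at once.

\begin{thm}\label{t:core}
The functional $\cS$ is well defined and increasing. Moreover, for $0<q\le\infty$:

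$S)$ If $h\ge0$ is integrable and $u=\cS h$, then $\int h\,\varphi(u_\flat)\,d\nu=\int u\,\varphi(u)\,d\mu$
for every continuous non-decreasing $\varphi\ge0$.

$F)$ If $u=\cS_qf$ is finite, then $|f|=c\,u_\flat$ with $c=|f|/u_\flat\in\fC_q$.

$M)$ If $|f|\le c\,g_\flat$ with $c\in\fC_q$, then $\|\cS_qf\|_p\le\|g\|_p$ for all $0<p\le\infty$.
\end{thm}

The proof is in Section \ref{s:core}.
It follows that $\bT^p_q=T^p_q$ isometrically if $p=\infty$, $q=\infty$ or $p=q$.
Here is our first main result.

\begin{thm}\label{t:main}
On any tent system, let $0<p_i,q_i,r_i\le\infty$ and $\beta_i\in\bR$ satisfy
$$(H)\qquad\frac1{p_0}=\frac1{p_1}+\frac1{p_2},\quad\frac1{q_0}=\frac1{q_1}+\frac1{q_2},\quad
\frac1{r_0}=\frac1{r_1}+\frac1{r_2},\quad\beta_0=\beta_1+\beta_2.$$
Write $\bT_i=\bT^{p_i,r_i}_{q_i,\beta_i}$. Then $\bT_0=\bT_1\cdot\bT_2$, and for every $f\in\bT_0$,
$$\|f\|_{\bT_0}=\min\big\{\|f_1\|_{\bT_1}\|f_2\|_{\bT_2}\ \big|\ |f|=|f_1||f_2|\big\}.$$
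\end{thm}

\begin{proof}
Multiplying by powers of $t$, we may take $\beta_i=0$.

Let $f_i\in\bT_i$ for $i=1,2$. By $F)$, $\cW_{r_i}f_i=c_i(u_i)_\flat$ with $c_i\in\fC_{q_i}$ and
$\|u_i\|_{p_i}=\|f_i\|_{\bT_i}$. H\"older's inequality gives $c_1c_2\in\fC_{q_0}$ and
$\cW_{r_0}(f_1f_2)\le c_1c_2(u_1u_2)_\flat$. By $M)$,
$$\|f_1f_2\|_{\bT_0}\le\|u_1u_2\|_{p_0}\le\|f_1\|_{\bT_1}\|f_2\|_{\bT_2}.$$

Conversely, let $f\in\bT_0$. Write $\cW_{r_0}f=c\,u_\flat$ by $F)$, and put $w=|f|/\cW_{r_0}f$.
With the conventions $\infty/\infty=1/2$ and $0^0=1$, define
$$f_i=u_\flat^{p_0/p_i}\,c^{q_0/q_i}\,w^{r_0/r_i},\qquad i=1,2.$$
Then $f_1f_2=|f|$. The first two factors are constant on cells, the second lies in $\fC_{q_i}$,
and $\cW_{r_i}(w^{r_0/r_i})\le1$. Thus $M)$ gives $\|f_i\|_{\bT_i}\le\|u\|_{p_0}^{p_0/p_i}$.
The product of these two bounds is $\|f\|_{\bT_0}$.
\end{proof}

\section{Coincidence and best constants}\label{s:coin}

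Let $\cM g=\cN[g]_1$, which for balls is the uncentered maximal function. For $\rho<1$, put
$$K_\rho=\sup\{\|\cN[g]_\rho\|_1\mid g\ge0,\ \|g\|_1=1\}.$$
This is non-decreasing in $\rho$. For $\rho>0$, the number $K_\rho^\rho$ is the norm of $\cM$ on $L^{1/\rho}$.

\begin{thm}\label{t:coin}
Let $0<p,q<\infty$ and $\rho=1-q/p$. Then
\begin{align*}
\|f\|_{\bT^p_q}\le\|f\|_{T^p_q}&\le K_\rho^{1/q-1/p}\|f\|_{\bT^p_q}&&\text{if }p>q,\\
\|f\|_{T^p_q}\le\|f\|_{\bT^p_q}&\le K_\rho^{1/p-1/q}\|f\|_{T^p_q}&&\text{if }p<q.
\end{align*}
On every tent system, the constants on the right are the best possible, whether finite or not.
\end{thm}

\begin{proof}
Put $s=p/q$ and $h=|f|^q$. By monotone convergence we may assume $h$ integrable.
Write $h=c\,u_\flat$ with $u=\cS h$.

Let $s>1$ and $v=\min(u,N)$. By $S)$ and \eqref{e:hol},
$$\int v^s\le\int hv_\flat^{s-1}\le\|\cA h\|_s\|v\|_s^{s-1},$$
so $\|u\|_s\le\|\cA h\|_s$. If $\|g\|_1=1$, then \eqref{e:car} gives
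$\int h[g]_\rho^\rho\le\int u(\cN[g]_\rho)^\rho\le K_\rho^\rho\|u\|_s$.
Hence $\|\cA h\|_s\le K_\rho^\rho\|u\|_s$.

Let $s<1$. For $g=u^s$ we have $\int h[g]_\rho^\rho\le\int c\,u_\flat^s\le\int u^s$,
so $\|\cA h\|_s\le\|u\|_s$ by \eqref{e:hol}.
Next suppose $0<\|\cA h\|_s<\infty$ and take $g=(\cA h)^s$.
Applying Theorem \ref{t:main} to $h=(h[g]_\rho^\rho)\cdot[g]_\rho^{-\rho}$, we get
$$\|u\|_s\le\|h[g]_\rho^\rho\|_1\|\cN[g]_\rho\|_1^{-\rho}\le K_\rho^{-\rho}\|\cA h\|_s.$$

For optimality, we first note that for bounded $v\ge0$ on $Y$,
\begin{equation}\label{e:Nd}
\|\cN v\|_1=\sup_{c\in\fC_1}\int cv\,d\nu.
\end{equation}
One inequality is \eqref{e:car}. For the other, fix an integrable $w>0$ and let
$$c_k(y)=\int_{B_y}\frac{v(y)^kw(y)}{\int_{\Gamma(x)}v^kw\,d\nu}\,d\mu(x).$$
Then $c_k\in\fC_1$ by Fubini's theorem. Since $\int_{\Gamma(x)}v^{k+1}w/\int_{\Gamma(x)}v^kw\to\cN v(x)$,
Fatou's lemma gives $\liminf\int c_kv\ge\|\cN v\|_1$.

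Now take $\|g\|_1=1$, $v=\min([g]_\rho,j)1_{\wh{X_j}}$, $c\in\fC_1$, $h=cv^{1/s}$ and $I=\int cv$.
If $s>1$, then \eqref{e:hol} and $M)$ give $\|\cA h\|_s\ge I$ and $\|\cS h\|_s^s\le\|\cN v\|_1$.
If $s<1$, then $\|\cA h\|_s\le I$ by \eqref{e:hol}, while
$I=\int c^{1-s}h^s\le\|\cS h\|_s^s$ by $F)$ and \eqref{e:car},
because $\fC_1$ is closed under geometric means.
Let $I\to\|\cN v\|_1$ using \eqref{e:Nd}, let $j\to\infty$, and optimize in $g$.
\end{proof}

\begin{cor}\label{c:iff}
For finite $p\ne q$, we have $T^p_q=T^p_\infty\cdot T^\infty_q$ with equivalent quasi-norms
if and only if $K_{1-q/p}<\infty$. The same identity for the spaces $T^{p_i,r_i}_{q_i,\beta_i}$
holds for all exponents satisfying $(H)$ if and only if $\cM$ is bounded on $L^\tau$ for all $\tau>1$.
\end{cor}

\begin{proof}
By Theorem \ref{t:main}, $T^p_\infty\cdot T^\infty_q$ is isometrically $\bT^p_q$, which proves the first claim.
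As $T^{p,q}_{q,0}=T^p_q$, this also gives necessity in the second.
Conversely, if $\cM$ is bounded on every $L^\tau$, then every $K_\rho$ is finite and the two scales coincide.
\end{proof}

For example, on real hyperbolic space $\cM$ is bounded on $L^\tau$ exactly when $\tau>2$ \cite{I}.
There, for finite exponents, $T^p_q=T^p_\infty\cdot T^\infty_q$ holds exactly when $p<2q$.

\section{Optimal constants in Euclidean space}\label{s:dim}

In this section and the next, the system consists of the Euclidean balls of $\bR^n$,
with no Whitney averages. Fix $0<p_i<\infty$ and $0<q_i\le\infty$ as in $(H)$, and write $T_i=T^{p_i}_{q_i}$.
Let $\Fn$ be the least constant in
$$\|f\|_{T_1\bullet T_2}:=\inf_{|f|=|f_1||f_2|}\|f_1\|_{T_1}\|f_2\|_{T_2}\le\Fn\|f\|_{T_0}.$$
The opposite inequality holds with constant one, by H\"older's inequality.
Multiplying $\mu$ or $\nu$ by a constant does not change $\Fn$,
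so this is the best constant for the usual quasi-norms of \cite{CMS}. Put
$$\rho_i=1-\frac{q_i}{p_i}\in[-\infty,1),\qquad d_i=\frac1{q_i}-\frac1{p_i},\qquad
\phi(\rho)=\frac1{2\rho}\log\frac{4(1-\rho)^{1-\rho}}{(2-\rho)^{2-\rho}},$$
with the limiting values $\phi(-\infty)=0$ and $\phi(0)=\frac12\log2$. One computes
\begin{equation}\label{e:phi}
\phi'(\rho)=\frac1{2\rho^2}\log\Big(1+\frac{\rho^2}{4(1-\rho)}\Big),\qquad
(\rho\phi(\rho))'=\frac12\log\frac{2-\rho}{1-\rho}.
\end{equation}

\begin{thm}\label{t:dim}
Order the factors so that $\rho_1\le\rho_2$. Then
$$\lim_{n\to\infty}\frac{\log\Fn}n=\Lambda:=d_2\big(\phi(\rho_2)-\phi(\rho_0)\big)
+\max(-d_1,0)\big(\phi(\rho_0)-\phi(\rho_1)\big).$$
If $\rho_1=\rho_2$, then $\Fn=1$. In all other cases $\Lambda>0$.
\end{thm}

For instance, the best constant for factorizing $T^1_2$ into $T^2_\infty\cdot T^2_2$ is $(27/16)^{n/4+o(n)}$.

If $\rho_1=\rho_2$, take $f_i=|f|^{p_0/p_i}$. From now on $\rho_1<\rho_2$, so that
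$\rho_1<\rho_0<\rho_2$ and $q_0<\infty$. Since $d_0=d_1+d_2$, we have
\begin{equation}\label{e:Lam}
\Lambda=\begin{cases}d_1\phi(\rho_1)+d_2\phi(\rho_2)-d_0\phi(\rho_0),&\rho_1\le0,\\
d_2(\phi(\rho_2)-\phi(\rho_0)),&\rho_1>0.\end{cases}
\end{equation}
This is positive: by \eqref{e:phi}, $\phi$ and $\rho\phi(\rho)$ are strictly increasing,
and the latter is strictly convex.
The upper bound comes from the following proposition, proved in Section \ref{s:maj}.

\begin{prop}\label{p:maj}
Let $\ep>0$ and let $n$ be large. For every non-zero integrable $g\ge0$ there are $G\ge G_0\ge g$,
locally bounded away from zero, such that $\|G\|_1\le e^{\ep n}\|g\|_1$ and, on every ball,
$$[G]_{\rho_1}^{d_1}[G]_{\rho_2}^{d_2}\le e^{n(\Lambda+\ep)}[G_0]_{\rho_0}^{d_0}.$$
\end{prop}

\begin{proof}[Proof of the upper bound]
Taking a root of $f$ multiplies all exponents by one number, and divides $\log\Fn$ and $\Lambda$ by it.
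So assume that all exponents are at least $2$.
Then $P=T_1\bullet T_2$ is a Calder\'on product of two Banach function lattices with the Fatou property.
Hence $P$ is such a lattice too, and equals its K\"othe bidual isometrically \cite{L,Sc}.
Let $f\ge0$ with $\|f\|_{T_0}=1$. Let $k\ge0$ be bounded and compactly supported in $\bR^{n+1}_+$,
with $\|k\|_{P'}\le1$. It suffices to bound $I=\int fk\,d\nu$.
This number is finite, and we may assume it positive. Put $h=fk/I$.

If $i\in\{1,2\}$ and $d_i>0$, maximize $\int h\log[v]_1\,d\nu$ over $v\ge0$ in the unit ball of $L^{1/\rho_i}$.
A maximizer $v$ exists by weak compactness and Fatou's lemma.
Differentiating along the segment from $v$ to any competitor $v'$ gives $\int h[v']_1/[v]_1\le1$;
the difference quotients converge monotonically, by concavity.
Thus $\|\cA(h/[v]_1)\|_{p_i/q_i}\le1$. With $g_i=v^{1/\rho_i}$, this reads
$$\|h^{1/q_i}[g_i]_{\rho_i}^{-d_i}\|_{T_i}\le1,\qquad\|g_i\|_1\le1.$$
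If $d_i\le0$, let $g_i=0$. Let $g_0=(\cA_{q_0}f)^{p_0}$, and apply Proposition \ref{p:maj} to $g_0+g_1+g_2$.
On $\{h>0\}$, put
$$f_i=h^{1/q_i}[G]_{\rho_i}^{-d_i},\qquad\xi=f[G_0]_{\rho_0}^{d_0}h^{-1/q_0}.$$
Then $\|f_i\|_{T_i}\le e^{C\ep n}$. This follows from $G\ge g_i$ if $d_i>0$,
from $\cN G_\flat\le G$ if $q_i=\infty$, from Fubini's theorem if $d_i=0$, and from \eqref{e:hol} otherwise.
Likewise \eqref{e:hol}, together with $G_0\ge g_0$ when $d_0<0$, gives $\int\xi^{q_0}h\le e^{C\ep n}$.
By Jensen's inequality,
$$e^{C\ep n}\ge\int f_1f_2k\ge e^{-n(\Lambda+\ep)}I\int\xi^{-1}h\ge e^{-n(\Lambda+C\ep)}I.\qedhere$$
\end{proof}

\begin{proof}[Proof of the lower bound]
Normalize $\mu$ so that the unit ball has measure one.
Let $\chi(x)$ be the probability that $|x-y|<1$, for $y$ uniform on the unit sphere.
Put $\Omega_i=\|\chi\|_{p_i/q_i}^{1/q_i}$, or $\Omega_i=2^{n/p_i}$ if $q_i=\infty$.
For $|x|=r<2$, the standard estimates for spherical caps give
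$\chi\le(1-r^2/4)^{(n-1)/2}$ and $\chi^{1/n}\to(1-r^2/4)^{1/2}$.
The maximum of $r(1-r^2/4)^{s/2}$ is at $r^2=4/(1+s)$. Integration in polar coordinates therefore yields
\begin{equation}\label{e:Om}
n^{-1}\log\Omega_i\to d_i(\phi(\rho_i)-\log2).
\end{equation}

\underline{The case $\rho_1\le0$}. Fix $n\ge2$ and let $U=\{(y,t)\mid||y|-1|<\ep,\ |t-1|<\ep\}$.
Let $f$ be rotation invariant and supported in $U$.
For $q<\infty$, the quotient $\cA|f|^q(x)/\|f\|_q^q$ lies between the two numbers
$(1\mp\ep)^{-n}\operatorname{Prob}(|x-y|<1\pm2\ep)$.
Also, $\cN|f|$ equals $\|f\|_\infty$ for $2\ep<|x|<2-2\ep$, and vanishes for $|x|>2+2\ep$. Hence
$$\|f\|_{T_i}=(\Omega_i+o(1))\|f\|_{q_i}\qquad(\ep\to0),$$
uniformly in $f$. Suppose $1_U=f_1f_2$, with $f_i\ge0$ supported in $U$.
Replace $f_i$ by the $L^\tau$ mean $\tilde f_i$ of its rotations, where $\tau=\min(p_0,q_0)$.
Minkowski's inequality gives $\|\tilde f_i\|_{T_i}\le\|f_i\|_{T_i}$,
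and the Cauchy-Schwarz inequality gives $\tilde f_1\tilde f_2\ge1_U$.
By H\"older's inequality $\Fn\ge\Omega_1\Omega_2/\Omega_0$. Now use \eqref{e:Om} and \eqref{e:Lam}.

\underline{The case $\rho_1>0$}. Here a random subset of the sphere does better.
All $s_i=p_i/q_i$ exceed $1$, and $\Omega_0\le1$. Take $N=\lceil\Omega_0^{-1/d_0}\rceil$
independent uniform points $y_j$ of the sphere, and put $B_j=B(y_j,1)$.
Rosenthal's inequality \cite{Ro}, applied at each $x$, gives
$$\bE\Big\|\sum_j1_{B_j}\Big\|_{s_0}^{s_0}\le C\big(N+N^{s_0}\|\chi\|_{s_0}^{s_0}\big)\le CN.$$
Fix distinct points which satisfy this bound.
Let $U_j$ be neighbourhoods of $(y_j,1)$ with a common measure $\delta$, which we shrink to these points.
Let $f$ be the indicator of their union. Eventually $\|f\|_{T_0}\le C\delta^{1/q_0}N^{1/p_0}$.
If $f=f_1f_2$ and $a_{ij}=\|f_i\|_{L^{q_i}(U_j)}$, then $a_{1j}a_{2j}\ge\delta^{1/q_0}$ and, uniformly in $f_i$,
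$$\|f_i\|_{T_i}\ge(1-o(1))\Big\|\sum_ja_{ij}^{q_i}1_{B_j}\Big\|_{s_i}^{1/q_i}.$$
For $i=1$, the last factor is at least $\|(a_{1j})\|_{\ell^{p_1}}$, since $s_1>1$.
For $i=2$, it is at least $\Omega_2\|(a_{2j})\|_{\ell^{q_2}}$, by averaging over rotations.
H\"older's inequality gives $\Fn\ge C^{-1}N^{d_2}\Omega_2$, and \eqref{e:Om} finishes the proof.
\end{proof}

\begin{rem}
For finite exponents at least $1$, the complex interpolation space of two tent spaces
is isometrically their Calder\'on product \cite{C}.
So Theorem \ref{t:dim} also gives the growth of the best constant in complex interpolation.
We do not determine the factor $e^{o(n)}$. Nor does the theorem cover $p_i=\infty$ or Whitney averages,
where the constant depends on the chosen Carleson norm and Whitney boxes.
\end{rem}

\underline{Relation with Cohn-Verbitsky and Huang}.
On $\bR^n$, the factorization $T^p_q=T^p_\infty\cdot T^\infty_q$ is due to Cohn and Verbitsky \cite{CV}.
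Huang \cite{Hu} extended it to all exponents satisfying $(H)$, with weights and Whitney averages.
Both use the maximal theorem and leave the constants unspecified.
By Remark \ref{r:huang}, Huang's theorem is a special case of Corollary \ref{c:iff}.
The splitting into three endpoint factors in the proof of Theorem \ref{t:main} is his.

\underline{Relation with Amenta}.
On proper metric measure spaces, Amenta \cite{Am} proved duality and complex interpolation
for $1<p,q<\infty$, assuming that $\cM$ is bounded on every $L^\tau$, $\tau>1$.
Corollary \ref{c:iff} shows that the full conical factorization theorem needs exactly this hypothesis.
Theorem \ref{t:main} needs none.

\underline{Relation with submodular optimization}.
Carleson conditions for general sets were studied by H\"anninen \cite{Han}.
Honig and Lorist \cite{HL} compute Carleson constants of finite families by optimizing a form of $J_\alpha$.
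Assembling nested optimizers into one function goes back to Huber and Strassen \cite{HS}
and, for finite sets, to Fujishige \cite{Fu}. Definition \ref{d:S} applies their idea to tents.

\section{Proof of Proposition \ref{p:maj} on majorants}\label{s:maj}

Let $M$ be the \emph{centered} maximal operator over Euclidean balls.
By Stein's theorem \cite{SS}, $\|M\|_{L^\tau\to L^\tau}\le C_\tau$ for $\tau>1$, independently of $n$.
For $1<\tau\le2$ we use Rubio de Francia's iteration
$$\cR_\tau g=\Big(\sum_{k\ge0}(2C_\tau)^{-k}M^k(g^{1/\tau})\Big)^\tau.$$
The function $G=\cR_\tau g$ satisfies $G\ge g$, $\|G\|_1\le4\|g\|_1$ and
$M(G^{1/\tau})\le2C_\tau G^{1/\tau}$. If $g\neq0$, it is locally bounded away from zero.

\subsection*{The case $\rho_2\ge0$}
We need a reverse H\"older inequality, which we prove by an argument of Moser-Herbst type on a sphere.

\begin{lem}\label{l:rh}
Let $n\ge2$ and $-\infty\le\rho'<\rho<1$. Let $g$ be locally integrable and locally bounded away from zero.
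Then, on every ball,
$$[g]_\rho\le n(n+1)\,e^{(n+1)(\phi(\rho)-\phi(\rho'))}[Mg]_{\rho'}.$$
\end{lem}

\begin{proof}
We may take the unit ball $B$. Put $k=n+1$ and $\kappa=k(k-2)/4$.
The coordinate projection $\pi:S^k\to\bR^n$ maps normalized surface measure to normalized Lebesgue measure on $B$.
On $S^k$, the operator $\cG=\kappa(\kappa-\Delta)^{-1}$ is symmetric and Markov.
Its kernel with respect to normalized measure is the conformal Green function
$$\frac{k|S^k|}{4|S^{k-1}|}|z-\zeta|^{2-k}\le\frac k2|\pi z-\pi\zeta|^{1-n}.$$
As $\int_{|x|<2}|x|^{1-n}dx=2n|B|$, it follows that
\begin{equation}\label{e:GM}
\cG(g\circ\pi)\le n(n+1)\,(Mg)\circ\pi.
\end{equation}

Let $f>0$ be smooth on $S^k$ and let $w=\cG f$, so that $\Delta w\le\kappa w$.
For $0\ne\tau<1$, multiply by $w^{\tau-1}$ and integrate by parts. With $v=w^{\tau/2}/\|w^{\tau/2}\|_2$, this gives
$\|\nabla v\|_2^2\le\kappa\tau^2/(4(1-\tau))$.
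The sharp Sobolev inequality \cite{Au} states that
$\|v\|_{2k/(k-2)}^2\le\|v\|_2^2+\kappa^{-1}\|\nabla v\|_2^2$.
By Jensen's inequality and \eqref{e:phi},
$$\frac d{d\tau}\log\|w\|_\tau=\frac1{\tau^2}\int v^2\log v^2
\le\frac k{2\tau^2}\log\|v\|_{2k/(k-2)}^2\le k\phi'(\tau).$$
Jensen's inequality also gives $\|f\|_\rho\le\|\cG f\|_\rho$, since $\rho<1$. Therefore
$$\|f\|_\rho\le e^{k(\phi(\rho)-\phi(\rho'))}\|\cG f\|_{\rho'}.$$
The operator $\cG$ turns bounded a.e.\ convergence into uniform convergence,
so this extends to $f=\min(g,N)\circ\pi$. Use \eqref{e:GM} and let $N\to\infty$.
\end{proof}

Let $G=\cR_\tau g$ with $\tau$ close to $1$, and apply the lemma to $G^{1/\tau}$ with the exponents
$\tau\rho',\tau\rho$. For any finitely many pairs $\rho'<\rho$, any $\ep>0$ and large $n$, we obtain
\begin{equation}\label{e:RH}
[G]_{\rho'}\le[G]_\rho\le e^{n(\phi(\rho)-\phi(\rho')+\ep)}[G]_{\rho'}.
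\end{equation}
If $\rho_2\ge0$, then $d_2\ge0$, and so
$$\big([G]_{\rho_2}/[G]_{\rho_0}\big)^{d_2}\big([G]_{\rho_0}/[G]_{\rho_1}\big)^{-d_1}\le e^{n(\Lambda+C\ep)}.$$
This proves the proposition in this case, with $G_0=G$.

\subsection*{The case $\rho_2<0$}
Now the first term of $\Lambda$ is negative, and \eqref{e:RH} does not suffice.
We treat Gaussian kernels, then balls of one scale, then all balls. Put
$$\psi(b)=-b\phi(-b),\qquad\text{so that}\quad\psi''(b)=\frac1{2(1+b)(2+b)}.$$
For $b,\lambda>0$ and a finitely supported measure $m\ge0$ on $\bR^n$ of mass $|m|$, let
$$\ell_y(g;b,\lambda)=\log\int g^{-b}e^{-\lambda|x-y|^2/2}dx,\qquad
\Psi_m(b,\lambda)=\inf_g\int\ell_y(g;b,\lambda)\,dm(y),$$
where $g$ runs over probability densities.

\begin{lem}\label{l:gauss}
The infimum is attained. Moreover:

$i)$ $\Psi_m-n|m|\psi(b)$ is concave on each line where $\lambda/(2+b)$ is constant;

$ii)$ $\Psi_m+n|m|(1+b)^2\log\lambda$ is concave in $\lambda$.
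\end{lem}

We use the $L^2$ method as in \cite{CFM}.
The vector fields in Step 4 are those of the generalized geodesics of \cite{AGS}.

\begin{proof}
\emph{Step 1: the minimizer.} Assume $|m|=1$. Put $a=1+b$ and $k_y=e^{-\lambda|\cdot-y|^2/2}$.
Maximize $\sum m_y\log c_y$ over the compact set of $c\ge0$ for which
$g=(\sum c_yk_y)^{1/a}$ has integral one. By Lagrange's condition,
$c_yk_y(x)g(x)^{-b}$ is the joint density of a random pair $(\x,\y)$ with marginals $g$ and $m$.
Let $p_y$ be the density of $\x$ given $\y=y$.
Jensen's inequality and $\bE\log g'(\x)\le\bE\log g(\x)$ give
$$\int\ell_y(g';b',\lambda')\,dm\ge-\bE\log p_\y(\x)-b'\bE\log g(\x)-\frac{\lambda'}2\bE|\x-\y|^2,$$
with equality at $(g,b,\lambda)$. So $g$ is a minimizer, and $\Psi_m$ is convex, hence continuous.

\emph{Step 2: the second variation.} A dilation changes $\Psi_m$ by an affine function of $b$,
so we may take $\lambda=1$. For a direction $(\dot b,\dot\lambda)$, put
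$\Theta=-\dot b\log g(\x)-\dot\lambda|\x-\y|^2/2$.
Given a bounded function $W=W(\x)$, test $\Psi_m(b+\ep\dot b,1+\ep\dot\lambda)$ with the density
proportional to $g\exp(\ep W/(b+\ep\dot b))$.
This gives a smooth upper bound, which is exact at $\ep=0$ and has there the second derivative
$$\bE\Var(\Theta-W\mid\y)+b^{-1}\Var W.$$
Bounded functions are dense, so we may minimize over $W\in L^2(g)$.
At the mean-zero minimizer, $U=\Theta-W-\bE(\Theta-W\mid\y)$ satisfies $W=b\bar U$,
where a bar denotes $\bE(\cdot\mid\x)$. The minimum equals
$$\bE(U\Theta)=Q(U):=\bE U^2+b\,\bE\bar U^2.$$
Consequently, suppose that
\begin{equation}\label{e:goal}
(\bE U\Theta)^2\le nK\,Q(U)\quad\text{whenever }\bE(U\mid\y)=0.
\end{equation}
Then the upper second symmetric derivative of $\Psi_m$ in this direction is at most $nK$.
By continuity of $\Psi_m$, it suffices to prove \eqref{e:goal} with $K=1/(2a(1+a))$ for the direction $(1,1/(1+a))$,
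and with $K=a^2$ for the direction $(0,1)$.

\emph{Step 3: Bochner's formula.} For a smooth positive probability density $p$, let $\delta_pw=-\dv(pw)/p$.
For vector fields $w\in C_c^\infty$,
\begin{equation}\label{e:boch}
\int(\delta_pw)^2p=\int\big(\tr((\nabla w)^2)-w\cdot(\nabla^2\log p)w\big)p.
\end{equation}
Let $V$ be a smooth, bounded, uniformly positive definite field of symmetric matrices.
Then $\delta_pV^{-1}\nabla$ is a weighted Laplacian of a complete metric.
It is essentially self-adjoint on $C_c^\infty\subset L^2(p)$ \cite[Section 3.2]{BGL},
and its kernel consists of the constants.
Taking $V=I$, we see by density that in \eqref{e:goal} we may assume
$U(\cdot,y)=\delta_{p_y}v(\cdot,y)$, where each $v(\cdot,y)$ is the gradient of a $C_c^\infty$ function.
Then $\bar U=\delta_g\bar v$.

Let $\Sigma=\operatorname{Cov}(\y\mid\x)$ and $\sigma=\bE\tr\Sigma/n$.
Differentiating $g^a=\sum c_yk_y$ gives $a\nabla^2\log g=\Sigma-I$. Hence
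$$V:=-\nabla^2\log p_y=I+b\nabla^2\log g=\frac{I+b\Sigma}a,\qquad
\bE|\nabla\log g|^2=\frac{n(1-\sigma)}a.$$
In particular $0\le\sigma<1$. By \eqref{e:boch}, $Q(U)=Q_1+Q_2+Q_3$, where
$$Q_1=\bE\tr((\nabla v)^2),\quad Q_2=\bE\,(v-\bar v)\cdot V(v-\bar v),\quad
Q_3=\bE\,\bar v\cdot V\bar v+b\,\bE\bar U^2.$$
Put $A_1=\bE\dv v$ and $A_2=\bE\dv\bar v=-\bE(\bar U\log g)$. Integration by parts gives
\begin{equation}\label{e:lin}
\bE U\Theta=\dot bA_2-\dot\lambda(A_1+bA_2).
\end{equation}

\emph{Step 4: three trace bounds.} We claim that
\begin{equation}\label{e:three}
A_1^2\le nQ_1,\quad(A_2-A_1)^2\le\frac{na\sigma}{1+b\sigma}Q_2,\quad
A_2^2\le\frac{n(1-\sigma)}{a+b(1-\sigma)}Q_3.
\end{equation}
The first holds because $\nabla v$ is symmetric.
For the second, differentiating the conditional law of $\y$ gives $A_2-A_1=\bE\,(v-\bar v)\cdot(\y-\bar\y)$.
So $(A_2-A_1)^2\le Q_2\,\bE\tr(V^{-1}\Sigma)$, and we use the concavity of $s\mapsto as/(1+bs)$.

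For the third, consider first $w=V^{-1}\nabla\varphi$ with $\varphi\in C_c^\infty$.
The map $\Phi(x)=x+b\nabla\log g(x)$ is a diffeomorphism with derivative $V$,
and $w=(\nabla(\varphi\circ\Phi^{-1}))\circ\Phi$.
Thus $\nabla w$ is a symmetric matrix times $V$, so its eigenvalues are real,
and $\tr((\nabla w)^2)\ge(\dv w)^2/n$.
By \eqref{e:boch} and $\bE\dv w=-\bE\,w\cdot\nabla\log g$,
\begin{align*}
\bE\,w\cdot Vw+b\,\bE(\delta_gw)^2&=\bE|w|^2+b\,\bE\tr((\nabla w)^2)\\
&\ge\Big(\frac a{1-\sigma}+b\Big)\frac{\big(\bE(\delta_gw\,\log g)\big)^2}n.
\end{align*}
By essential self-adjointness, the resulting inequality holds for all $\varphi$ in the domain of
$\mathcal L=\delta_gV^{-1}\nabla$. Take $\varphi=(\mathcal L+\ep)^{-1}\bar U$. Then
$\bE\,w\cdot Vw\le\bE(\varphi\bar U)=\bE\,w\cdot V\bar v$, whence $\bE\,w\cdot Vw\le\bE\,\bar v\cdot V\bar v$.
Since $\bE\bar U=0$, we have $\delta_gw\to\bar U$ in $L^2(g)$ as $\ep\to0$. This proves \eqref{e:three}.

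\emph{Step 5: conclusion.} We have $A_1^2,A_2^2\le nQ(U)$, so \eqref{e:lin} settles the direction $(0,1)$.
In the other direction, $(1+a)\bE U\Theta=2A_2-A_1$. Write
$$2a(2A_2-A_1)=(1-a)A_1+(1+a)(A_2-A_1)+(3a-1)A_2.$$
By \eqref{e:three} and the Cauchy-Schwarz inequality, the square of this is at most $nQ(U)$ times
$$(1-a)^2+(1+a)^2\frac{a\sigma}{1+b\sigma}+(3a-1)^2\frac{1-\sigma}{a+b(1-\sigma)}.$$
This function of $\sigma$ is concave. Its derivative vanishes at $\sigma=1/2$, where its value is $2a(1+a)$.
Hence \eqref{e:goal} holds with $K=1/(2a(1+a))$.
\end{proof}

Fix $0<b_2<b_0<b_1<\infty$. Write $b_0=\theta_1b_1+\theta_2b_2$ with $\theta_1+\theta_2=1$, and set
\begin{gather*}
D=\theta_1\psi(b_1)+\theta_2\psi(b_2)-\psi(b_0),\\
\Delta_B(G,G_0)=\theta_1\log\av{G^{-b_1}}_B+\theta_2\log\av{G^{-b_2}}_B-\log\av{G_0^{-b_0}}_B.
\end{gather*}
The terms $o(1)$ below depend only on $n$ and the $b_i$.

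\begin{lem}\label{l:one}
Let $m$ be a finitely supported probability on balls with radii in $[1,2]$, and let $0\le g\in L^1$.
There is $H\ge g$ with $\|H\|_1\le C\log n\,\|g\|_1$ such that, for all balls outside a set of $m$-measure $o(1)$,
$$\Delta_B(H\vee c,H\vee c)\le n(D+o(1))\qquad\text{for all }c>0.$$
\end{lem}

\begin{proof}
If $g=0$, take $H=0$. Otherwise let $\|g\|_1=1$. We also write $m$ for the law of the centers.

\emph{Step 1: good balls.} Parts $i)$ and $ii)$ of Lemma \ref{l:gauss} are families of three-point inequalities
for the function $\xi=(b,\lambda)\mapsto\Psi_m(b,n\lambda)$.
Enumerate those with rational points and weights.
Among the first $\log n$ of them, keep those whose points have coordinates at most $\log n$.
Each rational inequality is kept for all large $n$.
For every point $\xi$ which occurs, let $g_\xi$ minimize $\Psi_m(b,n\lambda)$, and put $H=\cR_2(g+\sum g_\xi)$.

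Fix such a $\xi$ and omit it from the notation.
Let $0\le m'\le m$ and let $g'$ be a probability density. Comparing $g_\xi$ with $(g_\xi+g')/2$ gives
$$\int\ell_y(g_\xi)\,dm\le\int\ell_y(g')\,dm'+\int\ell_y(g_\xi)\,d(m-m')+b\log2.$$
Since $H\ge g_\xi$, and $H/\|H\|_1$ is a competitor, we get
$$-b\log2\le\Psi_{m'}-\int\ell_y(H)\,dm'\le b\log\|H\|_1.$$
Call a ball with center $y$ \emph{good} if $\xi\mapsto\ell_y(H;b,n\lambda)$ satisfies all kept inequalities,
for mass one, with error at most $\sqrt n$.
Let $m'$ be the restriction of $m$ to the centers which violate a given one.
Lemma \ref{l:gauss} for $m'$ shows that $|m'|\sqrt n\le C\log^2n$.
So the balls which are not good have measure $o(1)$.

\emph{Step 2: a limit function.} Take any sequence of dimensions $n\to\infty$, functions $H$ as above,
good balls $B=B(y,t)$ and numbers $c>0$.
It suffices to show that $\limsup\Delta_B(H\vee c,H\vee c)/n\le D$ along a subsequence.
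Translate, and divide $H$ and $c$ by a common number, so that $y=0$ and $1$ is a median of $H$ on $B$.
If $c\ge1$, then $\Delta_B\le b_0\log2$, so assume $c<1$. From $M\sqrt H\le C\sqrt H$ we obtain
\begin{equation}\label{e:apr}
\sqrt{H(x)}\ge C^{-1}(1+|x|/t)^{-n},\qquad\av{\sqrt H}_{B(0,rt)}\le C(1+1/r)^n\quad(r>0).
\end{equation}
For the second bound, use a point of $B$ at which $H\le1$.
By the first, we may also assume $c\ge5^{-n}$. Put
$$Z(x)=\Big(\frac1n\log\frac{H(x)}c,\ \frac{|x|^2-t^2}2\Big),\qquad
L_n(\xi)=\frac1n\log\frac1{|B|}\int_{\bR^n}e^{-n\xi\cdot Z}dx.$$
The functions $L_n$ are convex. By \eqref{e:apr}, they are uniformly bounded above on compact subsets of
$[0,\infty)\times(0,\infty)$. By \eqref{e:apr} and Jensen's inequality,
\begin{equation}\label{e:coer}
L_n(b,\lambda)\ge\log r-2b\log(1+1/r)+\tfrac12\lambda t^2(1-r^2)-Cb\qquad(r>0).
\end{equation}
So a subsequence converges locally uniformly on $(0,\infty)^2$ to a convex function $L$.
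Now $nL_n$ differs from $\ell_0(H;b,n\lambda)$ by an affine function, and $B$ is good.
Thus $L$ satisfies $i)$ and $ii)$ with $n|m|$ replaced by $1$.
Being convex, $L$ then has two-sided derivatives in two independent directions at each point,
so it is differentiable.

\emph{Step 3: exponential tilting.} We argue as in the G\"artner-Ellis theorem.
For small $\eta>0$, let $\xi^*=(b^*,\lambda^*)$ minimize $L(b,\lambda)-\eta\lambda$ on $[\eta,b_0]\times(0,\infty)$.
Taking $r=1/2$ and $r=\lambda^{-1/2}$ in \eqref{e:coer} shows that $\xi^*$ exists,
and that $C^{-1}\le\lambda^*\le C$ independently of $\eta$.

Let $z=-\nabla L(\xi^*)$, so that $z_2=-\eta$. If $z_1>0$, then $b^*=b_0$.
If $z_1<0$, then $b^*=\eta$ and $|z_1|\le L(\eta+1,\lambda^*)-L(\eta,\lambda^*)\le C$.
Under the probability proportional to $e^{-n\xi^*\cdot Z}dx$, the vector $Z$ tends to $z$ in probability,
by differentiability of $L$ and the exponential Chebyshev inequality.
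Since $B=\{Z_2<0\}$, it follows that
$$\liminf\frac1n\log\av{e^{-nb_0Z_1^+}}_B\ge L(\xi^*)+\xi^*\cdot z-b_0z_1^+\ge L(\xi^*)-C\eta.$$

Put $s=b^*/b_0\le1$ and $\xi_i=(sb_i,\lambda^*(2+sb_i)/(2+b^*))$ for $i=1,2$.
On $B$ we have $\xi_i\cdot Z\le b_iZ_1^+$, so $n^{-1}\log\av{e^{-nb_iZ_1^+}}_B\le L_n(\xi_i)$. By $i)$,
$$\theta_1L(\xi_1)+\theta_2L(\xi_2)-L(\xi^*)\le\theta_1\psi(sb_1)+\theta_2\psi(sb_2)-\psi(sb_0)\le D,$$
where the last step uses $s^2\psi''(sb)\le\psi''(b)$.
As $H\vee c=ce^{nZ_1^+}$, letting $\eta\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:maj} for $\rho_2<0$]
Let $G_0=\cR_2g$ and $h=\sqrt{G_0}$, and normalize $\|h\|_2=1$.
Let $\gamma_s$ be the centered Gaussian density with covariance $s^2I$. For $j\in\mathbb Z$, put
$$h_j=\gamma_{2^j/n^2}*h,\qquad h_j'=\gamma_{2^jn}*h,\qquad g_j=4|h_j-h_j'|^2.$$
Plancherel's theorem gives $\sum_j\|g_j\|_1\le C\log n$.

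Let $B$ have radius in $[2^j,2^{j+1})$, and let $n$ be large.
For $x\in B$, the density $\gamma_{2^j/n^2}(x-\cdot)$ gives $B$ mass at least $1/4$.
Indeed, this mass is least on $\partial B$, where it tends to $1/2$.
Jensen's inequality and Fubini's theorem then give
$$\av{h_j^{-2b_0}}_B\le4^{2b_0+1}\av{G_0^{-b_0}}_B.$$
For $x,x'\in B$ and $s=2^jn$, completing the square gives
$\gamma_s(x-\cdot)\le e^{1/2+8/n}\gamma_{s\sqrt{1+1/n}}(x'-\cdot)$. Hence $h_j'(x)\le2Mh(x')$, and
$$h_j^2\le g_j\vee c_B\ \text{ on }B,\qquad\text{where } c_B=16\inf_B(Mh)^2.$$

Let $m$ be a finitely supported probability on all balls. For each scale $j$ charged by $m$,
apply Lemma \ref{l:one}, after dilation, to $g_j$ and to $m$ conditioned on that scale. This gives $H_j$.
The function $G=16(Mh)^2+\sum_jH_j$ satisfies $G\ge G_0$ and $\|G\|_1\le C\log^2n\le n$.
On a ball $B$ of scale $j$ we have $G\ge H_j\vee c_B\ge h_j^2$. Therefore
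$$\Delta_B(G,G_0)\le\Delta_B(H_j\vee c_B,H_j\vee c_B)+C\le n(D+o(1))$$
outside a set of $m$-measure $o(1)$. On every ball $Mh\ge2^{-n}\av h_B$, so $\Delta_B(G,G_0)\le Cn$ always.
Thus $\int\Delta_B(G,G_0)\,dm\le n(D+o(1))$.

The set of $u\ge h$ with $\|u\|_2^2\le n$ is convex and weakly compact.
On it, each function $u\mapsto\Delta_B(u^2,G_0)$ is finite, convex and weakly lower semicontinuous.
The minimax theorem \cite{Fan} therefore gives a single $G\ge G_0$ with $\|G\|_1\le n$ and
\begin{equation}\label{e:fin}
\Delta_B(G,G_0)\le n(D+o(1))\quad\text{for every ball }B.
\end{equation}
If $q_1<\infty$, take $b_i=-\rho_i$. Then $\theta_i=q_0/q_i$ and $D=q_0\Lambda$, so \eqref{e:fin} is the assertion.

If $q_1=\infty$, take $b_0=-\rho_0$, $b_2=-\rho_2$ and a large finite $b_1$.
Enlarging $G$ to $\cR_\tau G$ preserves \eqref{e:fin}.
It also gives $[G]_{-b_1}\le e^{n(\phi(-b_1)+\ep)}G_\flat$, by \eqref{e:RH}.
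Since $[G]_{-b_1}\le[G]_{-b_2}$ and $\theta_2<1$, we obtain
$$G_\flat^{-(b_0-b_2)}[G]_{-b_2}^{-b_2}\le e^{n(D+b_0\phi(-b_1)+C\ep)}[G_0]_{-b_0}^{-b_0}.$$
As $b_1\to\infty$, we have $\phi(-b_1)\to0$ and $D\to\psi(b_2)-\psi(b_0)=q_0\Lambda$.
Taking the power $1/q_0$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{t:core} on the balanced functional}\label{s:core}

For $q=\infty$, both $F)$ and $M)$ follow from the equivalence of $\cN|f|\le g$ and $|f|\le g_\flat$.
For $q<\infty$, taking powers reduces them to $q=1$.
Let $h=|f|$. Assume first that $h$ is integrable, and put $dm=h\,d\nu$.

\begin{proof}[Construction of $\cS h$]
Tents commute with countable intersections, and the tent over a union contains the union of the tents. Hence
$$J_\alpha(E\cup E')+J_\alpha(E\cap E')\ge J_\alpha(E)+J_\alpha(E').$$
Let $J^*=\sup J_\alpha\in[0,m(Y)]$, and choose $A_k$ with $J_\alpha(A_k)\ge J^*-2^{-k}$.
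By induction, $J_\alpha(A_k\cup\dots\cup A_l)\ge J^*-2^{1-k}$.
In particular these unions have bounded measure.
Letting $l\to\infty$ and then $k\to\infty$, we see that $\limsup A_k$ is a maximizer.

Suppose that $E$ is a maximizer for $(h,\alpha)$ and $E'$ is one for $(h',\alpha')$,
where $h\le h'$ and $\alpha'<\alpha$. Compare $E$ with $E\cap E'$, and $E'$ with $E\cup E'$. This gives
$$\alpha\mu(E\setminus E')\le m(\wh E\setminus\wh{E'})
\le\int_{\wh{E\cup E'}\setminus\wh{E'}}h'\,d\nu\le\alpha'\mu(E\setminus E'),$$
so $E\subset E'$ up to a null set. Thus $u=\cS h$ is independent of the choices, and increases with $h$.

The set $\{u\ge\alpha\}$ is the decreasing limit of $E_{\alpha'}$ as $\alpha'\uparrow\alpha$.
It therefore maximizes $J_\alpha$, and we take it as $E_\alpha$.
The bound $\alpha\mu(E_\alpha)\le m(Y)$ shows that $u<\infty$.
Also $m(\wh{E_\alpha})\ge J_\alpha(X_j)$. Letting $\alpha\to0$ and $j\to\infty$ shows that $u_\flat>0$ on $\{h>0\}$.
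\end{proof}

\begin{proof}[Proof of $F)$ and $S)$]
Let $c=h/u_\flat$. For $0<\alpha<\alpha'$, put $A=\{\alpha\le u<\alpha'\}$ and $A^*=\{\alpha\le u_\flat<\alpha'\}$.
Given $E$, compare $E_{\alpha'}$ with $E_{\alpha'}\cup(E\cap E_\alpha)$ in $J_{\alpha'}$,
and compare $E_\alpha$ with $E_{\alpha'}$ in $J_\alpha$. We find
$m(\wh E\cap A^*)\le\alpha'\mu(E\cap A)$ and $m(A^*)\ge\alpha\mu(A)$. Hence
$$\int_{\wh E\cap A^*}c\,d\nu\le\frac{\alpha'}\alpha\mu(E\cap A),\qquad
\int_{A^*}c\,d\nu\ge\frac\alpha{\alpha'}\mu(A).$$
Sum over a geometric progression of levels, and let its ratio tend to $1$.
This gives $c\in\fC_1$, which is $F)$, and $\int_{\wh{E_\alpha}}c\,d\nu=\mu(E_\alpha)$ for all $\alpha>0$.
Integrating in $\alpha$, we get
\begin{equation}\label{e:sat}
\int c\,\varphi(u_\flat)\,d\nu=\int\varphi(u)\,d\mu
\end{equation}
for continuous non-decreasing $\varphi$ with $\varphi(0)=0$. This contains $S)$.
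\end{proof}

\begin{proof}[Proof of $M)$]
Let $h\le c'g_\flat$ with $c'\in\fC_1$. If $p\le1$, then $c^{1-p}(c')^p\in\fC_1$,
so \eqref{e:sat} and \eqref{e:car} give
$$\int u^p=\int c^{1-p}h^p\le\int c^{1-p}(c')^pg_\flat^p\le\int g^p.$$
If $1<p<\infty$, let $v=\min(u,N)$. By $S)$ and \eqref{e:car},
$$\int v^p\le\int hv_\flat^{p-1}\le\int gv^{p-1}\le\|g\|_p\|v\|_p^{p-1}.$$
As $v$ is bounded and integrable, we may divide and let $N\to\infty$.
If $p=\infty$ and $\alpha>\|g\|_\infty$, then $J_\alpha(E)<0$ whenever $\mu(E)>0$, so $E_\alpha$ is null.
\end{proof}

\begin{proof}[Passage to general $h$]
If $h_j\uparrow h$ and $h$ is integrable, then $\cS h_j\uparrow\cS h$,
because $\cS$ is increasing and preserves integrals.
Now let $h$ be arbitrary, and let $h_j$ and $h_k'$ be integrable sequences increasing to $h$. Then
$\cS h_k'=\lim_j\cS\min(h_j,h_k')\le\lim_j\cS h_j$.
By symmetry, $u=\cS h$ is well defined, and it increases with $h$.
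Part $M)$ passes to the limit by monotone convergence.
So does $F)$, since $h_j/u_\flat\le h_j/(\cS h_j)_\flat\in\fC_1$.
\end{proof}

\end{document}
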